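\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\Se{\mathfrak{S}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\Res{{\rm Res}}
\def\Int{{\rm Int}}
\def\Ind{{\rm Ind}}
\def\tr{{\rm tr}\,}
\def\vol{{\rm vol}}
\def\ad{{\rm ad}}
\def\scn{{\rm sc}}
\def\autc{{\rm Aut}(\C)}
\def\bs{\backslash}
\def\s{{}^\sigma}
\def\wt{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Galois conjugation of automorphic forms and of their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
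\maketitle

\section{Introduction}

Let $\pi=\pi_\infty\otimes\pi_f$ be a cohomological cuspidal automorphic representation of a connected reductive group $G$, and let $\sigma\in\autc$. Gan and Raghuram \cite{GR} proposed that the period
$$
\phi\mapsto\int_{[H]}\chi(h)^{-1}\phi(h)\,dh
$$
over a subgroup $H$ is nonzero on $\pi$ exactly when the $(H,\s\chi)$-period is nonzero on $\s\pi$. They called this \emph{arithmeticity for periods} and verified it in many cases. It raises two questions: which representation is $\s\pi$, and is the assertion true in general?

For $\GL_n$, Clozel \cite{Cl} answered the first question. For a general $G$, Betti cohomology provides \emph{some} square-integrable automorphic representation with finite part $\s\pi_f$ \cite[Prop.~2.4]{GR}. It does not say which member of an archimedean packet occurs, since it sees only the sum over the packet. A period, however, depends on the individual member.

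We answer the first question for groups with a compact maximal torus at infinity, and we show that the answer to the second is no. Both results come from the fact that $\sigma$ acts on the group as well as on the representation. Restricting scalars, we work over $\Q$. We write $m(\cdot)$ for multiplicity in the discrete spectrum.

\begin{enumerate}
\item Suppose that $G(\R)$ has a compact maximal torus. This includes every semisimple group with discrete series. We construct an inner form $\s G$ and an isomorphism $G(\A)\cong\s G(\A)$ under which
$$
m_{\s G}(\delta\otimes\s\pi_f)=m_G(\delta\otimes\pi_f)
$$
for every $\pi_f$ and every \emph{individual} discrete series $\delta$ whose highest weight is off the noncompact walls. For the remaining $\delta$ the identity holds with an index in place of $m$. See Theorem~\ref{thm:main}. There is no hypothesis on the isotropy or the centre of $G$, and none on the finite components of $\pi$.

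\smallskip

\item If $G$ is quasi-split, then $\s G=G$ and there is an explicit formula for $\s\pi$, involving the cyclotomic character. It gives arithmeticity of Whittaker periods for $\Sp(2n)$ and $\U(2n)$, a case left open in \cite[Rem.~10.2]{GR}. See Theorems~\ref{thm:qs} and~\ref{thm:whittaker}.

\smallskip

\item On a fixed group, arithmeticity for periods is false, even in the absence of local obstructions. Over every totally real field other than $\Q$, there is a cohomological cuspidal $\pi$ on a form of $\U(3)$ with a nonzero $\SU(2)$-period, and a $\sigma$ such that $\pi_\infty\otimes\s\pi_f$ is cuspidal and distinguished at every place, but has period zero. See Theorem~\ref{thm:counter}.
\end{enumerate}

The closest precedent for (1) is the theorem of Blasius, Harris and Ramakrishnan \cite{BHR} for groups of Hermitian type, which also treats certain limits of discrete series. It rests on coherent cohomology and on the conjugation of Shimura varieties \cite{L,MS}. Neither is available for $G_2$, $F_4$, $E_8$, or $\SO(p,q)$ with $p,q>2$. The idea of twisting $G$ by a torsor under the Serre group is Langlands's \cite{L}. We apply it without a Shimura datum, and also to tori that are not compact at infinity. This matches the regular terms in Arthur's trace formulas for $G$ and $\s G$, and an Iwahori operator at a well chosen prime then removes the need for the singular terms. Galois twists of archimedean components were studied by Januszewski \cite{J}. Formulas for individual discrete series multiplicities were obtained from the stable trace formula in \cite{Pe,Da}. Our proof of (1) does not use stabilization.

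We prove nothing about groups without discrete series, or about Gross's conjecture on orders of vanishing, which motivates \cite{GR}. For progress on central values see \cite{CK}.

\section{Preliminaries on discrete series}

Until the end of Section~\ref{sec:qs}, $G$ is a connected reductive $\Q$-group with a maximal torus that is anisotropic over $\R$. We fix $\sigma\in\autc$ and write $c$ for complex conjugation. We set $\s\pi_f=\pi_f\otimes_{\C,\sigma}\C$ and give compact open subgroups of $G(\A_f)$ rational volume, so that
$$
\tr\s\pi_f(\sigma\circ f)=\sigma(\tr\pi_f(f)).
$$

\subsection{Characters}
For a $\Q$-torus $T$, let $A_T$ be its maximal $\Q$-split subtorus. For a real torus $S$, let $S_c$ be its maximal anisotropic subtorus. We say that $T$ is \emph{of CM type} if $T/A_T$ is anisotropic over $\R$. Then $X_*(T)_\Q$ is the sum of a subspace with trivial Galois action and a Galois-stable subspace on which $c=-1$. Hence the action of $\sigma$ on $X_*(T)$ defines an automorphism $a=a_\sigma$ of the \emph{real} torus $T_\R$. It fixes all $c$-invariant characters, and
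\begin{equation}\label{eqn:a}
a^{-1}(\gamma)\in\gamma\, T_c(\R),\qquad
\chi(a^{-1}\gamma)=\sigma(\chi(\gamma))\qquad(\gamma\in T(\Q),\ \chi\in X^*(T)).
\end{equation}
A \emph{CM element} of $G(\Q)$ is an element $\gamma$ whose centralizer $T_\gamma$ is a maximal torus of CM type.

Let $\delta$ be a discrete series representation of $G(\R)$, with character $\Theta_\delta$.

\begin{lemma}\label{lem:char}
If $\gamma$ is a CM element, then $\Theta_\delta(a^{-1}\gamma)=\sigma(\Theta_\delta(\gamma))$.
\end{lemma}

\begin{proof}
Put $T=T_\gamma$. The infinitesimal character of $\delta$ is that of an algebraic representation, and the constants in Harish-Chandra's character formula are integers \cite{HC,He}. Thus, on the regular elements of any connected component of the complement in $T(\R)$ of the kernels of the real roots,
$$
\Theta_\delta=\frac{\sum_{\chi\in X^*(T)}n_\chi\,\chi}{\prod_{\beta>0}(1-\beta^{-1})},\qquad n_\chi\in\Z .
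$$
The coset $\gamma T_c(\R)$ is connected and the real roots are constant on it. So $\gamma$ and $a^{-1}\gamma$ lie in the same component, and (\ref{eqn:a}) gives the result.
\end{proof}

\subsection{The trace formula}
Let $f_\delta$ be a pseudo-coefficient of $\delta$ \cite{CD}. For an irreducible admissible representation $\pi_f$ of $G(\A_f)$, define the \emph{index}
$$
d_G(\delta,\pi_f)=\sum_{\pi_\infty}m_G(\pi_\infty\otimes\pi_f)\,\tr\pi_\infty(f_\delta).
$$
This is a finite sum of integers, and $\delta$ is the only tempered $\pi_\infty$ that can contribute. Consider the following condition on the Harish-Chandra parameter $\lambda$ of $\delta$:
\begin{equation}\label{eqn:wall}
|\langle\lambda,\beta^\vee\rangle|\geq2\quad\text{for every noncompact root }\beta .
\end{equation}
It holds for every $\delta$ whose coefficient system has regular highest weight. By an argument of Vogan \cite[Prop.~2.2.1]{Da}, it implies that $\tr\pi_\infty(f_\delta)=0$ for all irreducible unitary $\pi_\infty\neq\delta$. Therefore
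\begin{equation}\label{eqn:dm}
d_G(\delta,\pi_f)=m_G(\delta\otimes\pi_f)\quad\text{if (\ref{eqn:wall}) holds.}
\end{equation}
Every occurrence of $\delta\otimes\pi_f$ in the discrete spectrum is cuspidal \cite{W}.

We need the following case of Arthur's invariant trace formula.

\begin{prop}\label{prop:tf}
Let $f=f_wf^w\in C_c^\infty(G(\A_f))$, where $w$ is a prime and $f_w$ is supported on strongly regular semisimple elements. Then
\begin{equation}\label{eqn:tf}
\sum_{\pi_f}d_G(\delta,\pi_f)\,\tr\pi_f(f)
=\sum_\gamma(-1)^{\dim A_{T_\gamma}}\,\Theta_\delta(\gamma^{-1})\,J(\gamma,f),
\end{equation}
where $\gamma$ runs over the $G(\Q)$-conjugacy classes of CM elements, and
$$
J(\gamma,f)=\int_{T_\gamma(\Q)\bs G(\A_f)}f(g^{-1}\gamma g)\,dg .
$$
Both sums are finite, and $J(\gamma,\sigma\circ f)=\sigma(J(\gamma,f))$.
\end{prop}

\begin{proof}
The function $f_\delta$ is cuspidal, and its traces are supported on one regular infinitesimal character. For such a function the invariant trace formula is worked out in \cite[\S3]{A1}. Its spectral side is the left side of (\ref{eqn:tf}), and its geometric side is the finite sum
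$$
\sum_M\frac{|W_0^M|}{|W_0^G|}\sum_\gamma a^M(S,\gamma)\,I_M^G(\gamma,f_\delta)\,I^M_M(\gamma,f_M).
$$
The last factor vanishes unless $\gamma$ is strongly regular in $G$. In that case put $T=T_\gamma$. The three factors are then as follows.
\begin{itemize}
\item $a^M(S,\gamma)$ is $\vol(T(\Q)A_T(\R)^\circ\bs T(\A))$ if $A_T=A_M$, and is zero otherwise.
\item $I^G_M(\gamma,f_\delta)$ is zero unless $T/A_M$ is anisotropic over $\R$. In that case, by \cite[\S4]{A1} or \cite[Thm.~5.1]{A2}, it is
$$
(-1)^{\dim A_M}\,\vol(T(\R)/A_M(\R)^\circ)^{-1}\,|D^G(\gamma)|_\infty^{1/2}\,\Theta_\delta(\gamma^{-1}).
$$
\item $I_M^M(\gamma,f_M)$ is $|D^G(\gamma)|_f^{1/2}$ times the orbital integral of $f$.
\end{itemize}
The discriminants cancel by the product formula, and the two volumes combine to $\vol(T(\Q)\bs T(\A_f))$. The Weyl group factors convert the double sum into a sum over $G(\Q)$-classes. This gives (\ref{eqn:tf}).

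Finally, $T(\Q)$ is discrete and cocompact in $T(\A_f)$, and the class of $\gamma$ is closed. So $J(\gamma,f)$ is a finite sum of values of $f$ times rational volumes.
\end{proof}

\section{The conjugate group}\label{sec:group}

\begin{prop}\label{prop:group}
There are an inner form $\s G$ of $G$ and isomorphisms
$$
\iota_\infty:G_\R\to\s G_\R,\qquad \iota_f:G_{\A_f}\to\s G_{\A_f},
$$
inducing respectively $\sigma$ and the identity on the based root datum, such that $\iota=(\iota_\infty,\iota_f)$ has the following properties.
\begin{enumerate}
\item[(i)] For each maximal $\Q$-torus $T\subset G$ of CM type, there are a $\Q$-embedding $j:T\to\s G$, which is the restriction of an inner twisting, and $h\in G(\A)$, such that
$$
j(t)=\iota\big(h\,(a^{-1}t_\infty,t_f)\,h^{-1}\big)\qquad(t\in T(\A)).
$$
\item[(ii)] The rule $\gamma\mapsto j(\gamma)$ gives a bijection from the $G(\A)$-conjugacy classes that contain a CM element of $G(\Q)$ onto the corresponding set for $\s G$.
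\end{enumerate}
\end{prop}

For example, let $G=\Res_{F/\Q}G_1$, with $G_1$ an inner form of a split group. Then $\s G$ comes from the form of $G_1$ that is unchanged at finite places and whose real form at $\sigma v$ is that of $G_1$ at $v$. The proof of the proposition occupies the rest of this section.

\subsection{A torsor under the Serre group}
The Serre group $\Se$ is an inverse limit of tori of CM type, with a cocharacter $\mu_\Se$. For $T$ of CM type and $\mu\in X_*(T)$, there is a unique $\Q$-homomorphism $\rho_\mu:\Se\to T$ with $\rho_\mu\circ\mu_\Se=\mu$. We fix an $\Se$-torsor $R$ over $\Q$, with points $r_f\in R(\A_f)$ and $r_\infty\in R(\C)$, such that
\begin{equation}\label{eqn:R}
c(r_\infty)=r_\infty\cdot(\sigma\mu_\Se-\mu_\Se)(-1).
\end{equation}

Langlands obtains his torsors from the Taniyama group. We only need existence, which is seen as follows. Let $S$ be an algebraic quotient of $\Se$. By Tate--Nakayama duality, the sequence
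$$
H^1(\Q,S)\to\bigoplus_vH^1(\Q_v,S)\to X_*(S)_{{\rm Gal}(\overline\Q/\Q)}
$$
is exact. The real class in (\ref{eqn:R}) maps to the class of $\sigma\mu_\Se-\mu_\Se$, which is zero. So triples $(R,r_f,r_\infty)$ exist for $S$, and they have no automorphisms. Taking $r_\infty$ modulo $S(\R)^\circ$, their isomorphism classes form a finite union of copies of the compact group $S(\Q)S(\R)^\circ\bs S(\A)$. Hence they can be chosen compatibly as $S$ varies. So can the points $r_\infty$, because the transition maps between the groups $S(\R)^\circ$ are surjective.

\subsection{The real place}
By real approximation, $G$ has a maximal $\Q$-torus $T_0$ that is anisotropic over $\R$. Let $G^\scn$ be the simply connected cover of the derived group, with centre $Z^\scn$, and put
$$
\wt G=(G^\scn\times T_0^\scn)/Z^\scn,\qquad D=\wt G/G^\scn .
$$
The group $\wt G$ has connected centre, and acts on $G$ through $G^\ad$. A maximal torus $T$ of $G$ determines a maximal torus $\wt T$ of $\wt G$, which is of CM type if $T$ is.

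As the centre is connected, we can choose $\mu_0\in X_*(\wt T_0)$ such that $\langle\beta,\mu_0\rangle$ is odd exactly when the root $\beta$ is noncompact. Put $x=\mu_0(-1)\in\wt G(\R)$. Then $\theta=\Int(x)$ is a Cartan involution, and $c_0=\theta c$ defines a compact real form. Let $U\subset G^\scn(\C)$ be the group of fixed points of $c_0$.

Let $\mathcal A$ be the set of automorphisms of $G_\C$ that commute with $c_0$ and induce $\sigma$ on the based root datum. Any two differ by $\Int(k)$ with $k\in U$. Each $\alpha\in\mathcal A$ determines an automorphism of $\wt G_\C$, again written $\alpha$, which has the same effect on $G^\ad$ and induces $\sigma$ on the based root datum of $\wt G$.

\begin{lemma}\label{lem:real}
Let $T\subset G$ be a maximal $\Q$-torus of CM type. There are $g\in G^\scn(\R)$, $\alpha\in\mathcal A$, and a $G^\scn(\C)$-conjugate $\mu\in X_*(\wt T)$ of $\mu_0$, such that
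$$
g\,\alpha(g^{-1}tg)\,g^{-1}=a(t)\quad(t\in T),\qquad
g\,\alpha(x)x^{-1}g^{-1}=(\sigma\mu-\mu)(-1).
$$
For $T=T_0$ one may take $g=1$, $\mu=\mu_0$, and any $\alpha\in\mathcal A$ extending $a$.
\end{lemma}

\begin{proof}
Choose $g$ so that $S=g^{-1}T_\R\, g$ is $\theta$-stable and $S_c\subset T_0$. Transport $a$ to $S$ and $\wt S$. Since $S$ is $c_0$-stable, the isomorphism theorem for compact groups extends $a$ to some $\alpha\in\mathcal A$.

Let $L$ be the centralizer of $S_c$ in $\wt G$. Its roots are the real roots of $S$, and $a$ fixes these. So $\alpha$ acts on each root space of $L$ by a scalar of absolute value one. After composing $\alpha$ with conjugation by an element of $S^\scn\cap U$, we may assume that $\alpha$ is trivial on $L^{\rm der}$. Then $\alpha(l)l^{-1}$, for $l\in L$, depends only on the coset $lL^{\rm der}$.

Both $\wt S$ and $\wt T_0$ are maximal tori of $L$. Thus $\mu_0$ has an $L^{\rm der}(\C)$-conjugate $\nu\in X_*(\wt S)$, and $\nu(-1)\in xL^{\rm der}$. It follows that
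$$
\alpha(x)x^{-1}=\alpha(\nu(-1))\,\nu(-1)^{-1}=(a\nu-\nu)(-1).
$$
Take $\mu=\Int(g)\circ\nu$. When $T=T_0$ the group $L$ is a torus, which gives the last assertion.
\end{proof}

\subsection{Twisting data}
Let $R_D$ be the $D$-torsor obtained from $R$ through the image of $\mu_0$ in $X_*(D)$. A \emph{twisting datum} consists of:
\begin{itemize}
\item a right $\wt G$-torsor $P$ over $\Q$, with an identification $P/G^\scn=R_D$;
\item points $p_f\in P(\A_f)$ and $p_\infty\in P(\C)$ above the images of $r_f$ and $r_\infty$;
\item an element $\alpha\in\mathcal A$ such that $c(p_\infty)=p_\infty\,\alpha(x)x^{-1}$.
\end{itemize}
It defines an inner form $G_P=P\times^{\wt G}G$ and isomorphisms
$$
\iota_f(y)=[p_f,y],\qquad\iota_\infty(y)=[p_\infty,\alpha(y)].
$$
The second is defined over $\R$. Indeed, $\alpha$ commutes with $c_0$, so
$$
\Int(\alpha(x)x^{-1})\,c(\alpha y)=\Int(\alpha(x))\,\alpha(c_0y)=\alpha(cy).
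$$

\begin{lemma}\label{lem:unique}
Let two twisting data give $(G_P,\iota)$ and $(G_{P'},\iota')$. Then there is an isomorphism of torsors $P\to P'$ over $\Q$ for which the induced map $\varphi:G_P\to G_{P'}$ satisfies $\varphi\circ\iota=\iota'\circ\Int(h)$ with $h\in G(\A)$.
\end{lemma}

\begin{proof}
The isomorphisms $P\to P'$ over $R_D$ form a torsor $Q$ under the simply connected group $G_P^\scn$. It has the $\A_f$-point $p_f\mapsto p'_f$, which carries $\iota_f$ to $\iota_f'$.

Write $\alpha'=\Int(k)\alpha$ with $k\in U$. Since $c(k)=xkx^{-1}$,
$$
c(p'_\infty k)=p'_\infty\,k\alpha(x)k^{-1}x^{-1}\cdot xkx^{-1}=p'_\infty k\cdot\alpha(x)x^{-1}.
$$
Hence $p_\infty\mapsto p'_\infty k$ is a real point of $Q$, and it carries $\iota_\infty$ to $\iota'_\infty$.

By the Hasse principle for simply connected groups \cite[Thm.~6.6]{PR}, $Q$ has a rational point. It differs from the adelic point just constructed by an element of $G_P^\scn(\A)$.
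\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Given $T$, take $g,\alpha,\mu$ from Lemma~\ref{lem:real}. Push $R$ forward along $\rho_\mu:\Se\to\wt T\subset\wt G$, and put
$$
P_T=R\times^\Se\wt G,\qquad p_f=[r_f,1],\qquad p_\infty=[r_\infty,g].
$$
The cocharacters $\mu$ and $\mu_0$ have the same image in $X_*(D)$. So (\ref{eqn:R}) and the second identity of Lemma~\ref{lem:real} show that this is a twisting datum.

Since $\wt T$ centralizes $T$, the map $j(t)=[[r,1],t]$ is independent of $r\in R$. It is therefore a $\Q$-embedding of $T$ in $G_{P_T}$. By construction and the first identity of Lemma~\ref{lem:real},
$$
\iota_f(t)=j(t),\qquad\iota_\infty(g^{-1}tg)=j(a(t)).
$$
Define $(\s G,\iota)$ by the datum attached to $T_0$, with $g=1$ and $\mu=\mu_0$. Now (i) follows from Lemma~\ref{lem:unique}.

If two CM elements are conjugate under $G(\A)$, the conjugation induces a $\Q$-isomorphism of their centralizers, which commutes with $a$. So the map in (ii) is well defined.

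To invert it, apply the same construction to $\s G$ and $\sigma^{-1}$, with the torus $j(T_0)$ and the cocharacter $\sigma\mu_0$. This cocharacter has the required parity because $\iota_\infty=j\circ a$ on $T_0$. For the torsor, take the push-forward of $R^{-1}$ along the endomorphism of $\Se$ that sends $\mu_\Se$ to $\sigma^{-1}\mu_\Se$. It satisfies (\ref{eqn:R}) for $\sigma^{-1}$, and its push-forward along $\rho_{\sigma\mu_0}$ is inverse to that of $R$ along $\rho_{\mu_0}$.

The resulting group is therefore $G$, and the resulting map $\iota'$ satisfies $\iota'_f\iota_f=1$. Also $\iota'_\infty\iota_\infty$ is a real automorphism that is trivial on $T_0$. So it is conjugation by an element of $T_0^\ad(\R)$, and $T_0(\R)$ maps onto this group by compactness. Thus $\iota'\iota$ is inner. Applying (i) to both constructions shows that the two maps on adelic classes are mutually inverse.
\end{proof}

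\section{Arithmeticity for groups with discrete series}

For a representation $\pi=\delta\otimes\pi_f$ of $G(\A)$, define a representation of $\s G(\A)$ by
$$
\s\pi=(\delta\otimes\s\pi_f)\circ\iota^{-1}.
$$
We write $\s\delta=\delta\circ\iota_\infty^{-1}$, and in this section we identify the finite adelic groups by $\iota_f$.

\begin{thm}\label{thm:main}
Let $G$ be a connected reductive $\Q$-group with a maximal torus that is anisotropic over $\R$, and let $\sigma\in\autc$. For every discrete series $\delta$ of $G(\R)$ and every irreducible admissible $\pi_f$,
$$
d_{\s G}(\s\delta,\s\pi_f)=d_G(\delta,\pi_f).
$$
If $\delta$ satisfies (\ref{eqn:wall}), then $\pi=\delta\otimes\pi_f$ and $\s\pi$ have the same multiplicity in the cuspidal spectra of $G$ and $\s G$.
\end{thm}

Proposition~\ref{prop:tf} applies only to functions with regular support at some prime. The next two lemmas allow us to recover the individual indices from such functions.

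\begin{lemma}\label{lem:prime}
Given $\pi_f$, there is a number field such that, for almost all primes $w$ that split completely in it, $G$ is split over $\Q_w$ and
$$
m\big(\pi_\infty\otimes(\pi_f\circ\Int\, g)\big)=m(\pi_\infty\otimes\pi_f)
$$
for all $g\in G^\ad(\Q_w)$ and all $\pi_\infty$.
\end{lemma}

\begin{proof}
The class of $\pi_f$ is fixed by a compact open subgroup $K$ of $G^\ad(\A_f)$. Indeed, the image of $G(\Q_v)$ is open for every $v$, and $G^\ad(\Z_v)$ fixes the unramified $\pi_v$ for almost all $v$.

The image of $G(\A)$ in $G^\ad(\A)$ contains all commutators. Its product $N$ with $G^\ad(\Q)$ and $K$ is thus an open normal subgroup with finite abelian quotient. Conjugation by $G^\ad(\Q)$ preserves all multiplicities, so the identity holds for $g\in N\cap G^\ad(\Q_w)$.

Let $S\subset G^\ad$ be the image of a maximal $\Q$-torus of $G$, and let $L$ be the splitting field of the latter. The norm gives a continuous map
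$$
S(\A_L)/S(L)\to G^\ad(\A)/N .
$$
By class field theory, it is trivial at each prime of $L$ that splits completely in a certain finite extension $L'$. If $w$ splits completely in $L'$, then $S$ is split at $w$ and $S(\Q_w)\subset N$. By the Bruhat decomposition, $G^\ad(\Q_w)$ is generated by $S(\Q_w)$ and the image of $G(\Q_w)$. So it lies in $N$.
\end{proof}

\begin{lemma}\label{lem:jacquet}
Suppose that $G$ is split over $\Q_w$, with a Borel subgroup $B$ and a split maximal torus $A\subset B$. Let $\pi_w$ be irreducible and unramified. The normalized Jacquet module $r_B(\pi_w)$ contains a character $\chi$ such that every irreducible $\tau$ with $\chi$ in $r_B(\tau)$ is $G^\ad(\Q_w)$-conjugate to $\pi_w$.
\end{lemma}

\begin{proof}
Choose $\chi$ in the Weyl orbit attached to $\pi_w$ so that $|\chi|$ is antidominant. By the Gindikin--Karpelevich formula, $\pi_w$ embeds in $\Ind_B^G\chi$. By Frobenius reciprocity, so does any $\tau$ as in the statement.

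Let $M$ be the Levi subgroup whose roots are orthogonal to $|\chi|$. Then $\Ind_{B\cap M}^M\chi$ is a twist of a unitary unramified principal series. It is a direct sum of irreducibles $\tau_i$, permuted transitively by $A^\ad(\Q_w)$. This follows from \cite{K}: for a split group with connected centre such a principal series is irreducible, and one restricts from such a group. By the Langlands classification, the representation of $G(\Q_w)$ induced from $\tau_i$ has a unique irreducible submodule. So $A^\ad(\Q_w)$ permutes the irreducible submodules of $\Ind_B^G\chi$ transitively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be as in Proposition~\ref{prop:tf}. We compare (\ref{eqn:tf}) for $(G,\delta,f)$ and for $(\s G,\s\delta,\sigma\circ f)$.

The term of a CM element $\gamma$, with centralizer $T$, depends only on its $G(\A)$-class. The number of $G(\Q)$-classes in this adelic class is the order of
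$$
\ker\big(\ker^1(\Q,T)\to H^1(\Q,G)\big).
$$
The set $\ker^1(\Q,G)$ injects into the abelian cohomology $H^1(\Q,T^\scn\to T)$ \cite[\S5]{Bo}. So this number depends only on the map $T^\scn\to T$, and it is the same for $\gamma$ and $j(\gamma)$. By Proposition~\ref{prop:group}(i) and Lemma~\ref{lem:char},
$$
\Theta_{\s\delta}(j(\gamma)^{-1})=\sigma(\Theta_\delta(\gamma^{-1})),\qquad
J(j(\gamma),\sigma\circ f)=\sigma(J(\gamma,f)).
$$
By Proposition~\ref{prop:group}(ii), the second geometric side is therefore $\sigma$ applied to the first. Putting $e(\pi_f)=d_{\s G}(\s\delta,\s\pi_f)-d_G(\delta,\pi_f)$, we obtain
\begin{equation}\label{eqn:e}
\sum_{\pi_f}e(\pi_f)\,\tr\pi_f(f)=0 .
\end{equation}

Now fix $\pi_f$. Choose a prime $w$ at which $\pi_f$ is unramified and Lemma~\ref{lem:prime} applies to both $(G,\pi_f)$ and $(\s G,\s\pi_f)$. Write $\pi_f=\pi_w\otimes\pi^w$. Let $I$ be the Iwahori subgroup attached to $B$, and let $t\in A(\Q_w)$ satisfy $|\beta(t)|<1$ for all positive roots $\beta$.

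Every element of $ItI$ is conjugate to an element of $tA(\Z_w)$, and so is strongly regular. We may therefore take $f_w=1_{ItI}$ in (\ref{eqn:e}). For an irreducible $\tau$ with $\tau^I\neq0$, Casselman's formula \cite{Ca} gives
$$
\tr\tau(1_{ItI})=\vol(ItI)\,\delta_B^{1/2}(t)\,\tr\big(t\mid r_B(\tau)\big),
$$
where $\delta_B$ is the modulus character. Letting $f^w$ vary, linear independence of characters yields
$$
\sum_{\tau^I\ne0}e(\tau\otimes\pi^w)\,\tr\big(t\mid r_B(\tau)\big)=0 .
$$
This sum is finite, because the level and the infinitesimal character are fixed. The elements $t$ form a semigroup that generates $A(\Q_w)$, so distinct characters of $A(\Q_w)$ are linearly independent on them. Hence, for $\chi$ as in Lemma~\ref{lem:jacquet},
$$
\sum_\tau e(\tau\otimes\pi^w)\,[r_B(\tau):\chi]=0 .
$$
Only $G^\ad(\Q_w)$-conjugates of $\pi_w$ contribute. For these, $e(\tau\otimes\pi^w)=e(\pi_f)$ by the choice of $w$. Since $[r_B(\pi_w):\chi]>0$, we conclude that $e(\pi_f)=0$. The last assertion follows from (\ref{eqn:dm}).
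\end{proof}

\begin{cor}
For every coefficient system $E$ of regular highest weight, the cuspidal cohomology groups of $G$ and of $\s G$ with coefficients in $E$ are isomorphic $G(\A_f)$-modules.
\end{cor}

\begin{proof}
In regular weight, the only unitary representations with cohomology are discrete series. By \cite{W}, cuspidal and interior cohomology then agree. So $H_{\rm cusp}^\bullet(G,\s E)$ is the $\sigma$-conjugate of $H_{\rm cusp}^\bullet(G,E)$; see \cite[\S2]{GR}. Since $\iota_\infty$ carries $E$ to $\s E$, Theorem~\ref{thm:main} says the same of $H_{\rm cusp}^\bullet(\s G,\s E)$. Now replace $E$ by its $\sigma^{-1}$-conjugate.
\end{proof}

\section{Arithmeticity of Whittaker periods}\label{sec:qs}

Suppose now that $G$ is quasi-split, and fix a Galois-stable pinning. Let $N$ be the unipotent radical of its Borel subgroup. Composing the sum of the simple root coordinates with the standard character of $\Q\bs\A$ gives a generic automorphic character $\psi$ of $N(\A)$. Every such character comes from some pinning.

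Let $\alpha_\sigma$ be the pinned automorphism that induces $\sigma$ on the based root datum. It is defined over $\R$, because $c$ acts on that datum by the central element $-w_0$. Let $\varepsilon:\autc\to\widehat\Z^\times$ be the cyclotomic character, let $\rho^\vee$ be half the sum of the positive coroots, and put
$$
t_\sigma=\rho^\vee(\varepsilon(\sigma))\in G^\ad(\A_f).
$$

\begin{thm}\label{thm:qs}
For quasi-split $G$, Theorem~\ref{thm:main} holds with $\s G=G$ and
\begin{equation}\label{eqn:qs}
\s\pi=(\pi_\infty\circ\alpha_\sigma^{-1})\otimes(\s\pi_f\circ\Int\,t_\sigma^{-1}).
\end{equation}
If every local component of $\pi$ is $\psi$-generic, then so is every local component of $\s\pi$.
\end{thm}

\begin{proof}
Let $\varphi:\PGL_2\to G^\ad$ be the principal homomorphism of the pinning. It is defined over $\Q$, it is fixed by $\alpha_\sigma$, and $\varphi({\rm diag}(u,1))=\rho^\vee(u)$. Let $K=\Q(i)$, and map $\Res_{K/\Q}\Gm$ onto the rotation torus of $\PGL_2$.

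In Section~\ref{sec:group}, take for $T_0$ the centralizer of the image of this torus. Take for $\mu_0$ a lift of the image of the cocharacter attached to $K\subset\C$. This is permitted: the image is conjugate to $\rho^\vee$, and the simple roots of the chamber it defines are all noncompact. Let $\eta=\sigma(i)/i$. Then
$$
\alpha=\Int\,\varphi({\rm diag}(\eta,1))\circ\alpha_\sigma
$$
lies in $\mathcal A$. It extends $a$, since both multiply the regular cocharacter $\mu_0^\ad$ by $\eta$.

The push-forward of $R$ to $\Res_{K/\Q}\Gm$ is trivial by Hilbert's Theorem~90. A trivialization identifies $\s G$ with $G$. It turns $r_f$ and $r_\infty$ into elements $b_f\in(K\otimes\A_f)^\times$ and $b_\infty\in(K\otimes\C)^\times$, with $c(b_\infty)=\eta b_\infty$. So $b_\infty$ is the product of the scalar $\sqrt\eta$ and an element of $(K\otimes\R)^\times$, and its norm has sign $\eta$. It follows that
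$$
\iota=\Int\,\varphi(y)\circ(\alpha_\sigma\times1),
$$
where $y\in\PGL_2(\A)$ has determinant $n=({\rm Nm}\, b_\infty,{\rm Nm}\, b_f)$ modulo squares.

The idele class of $n$ is the invariant of the push-forward of $(R,r_f,r_\infty)$ to $\Gm$ along the identity cocharacter. It can thus be computed with any imaginary quadratic field $K'$ in place of $K$. The same calculation then shows that the quadratic character of $K'$ takes on $n$ the sign by which $\sigma$ acts on $K'$. This is also its value on $\varepsilon(\sigma)$. These characters generate all quadratic characters, so $n\in\varepsilon(\sigma)\Q^\times\A^{\times2}$. Hence $y={\rm diag}(\varepsilon(\sigma),1)$ modulo $\PGL_2(\Q)$ and the image of $\SL_2(\A)$. Neither of these affects multiplicities, which proves (\ref{eqn:qs}).

Finally, $\alpha_\sigma$ preserves $\psi_\infty$, and $\sigma\circ\psi_f=\psi_f\circ\Int\,t_\sigma$. So if $\ell$ is a $\psi_v$-Whittaker functional on $\pi_v$ at a finite place, then $\sigma\circ\ell$ is one on $\s\pi_v\circ\Int\,t_\sigma^{-1}$.
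\end{proof}

For holomorphic forms on $\SL_2$, the element $t_\sigma$ is familiar from Shimura's description of the Galois action on $q$-expansions. The next theorem, like \cite[\S\S9--10]{GR}, uses the endoscopic classification \cite{A3,Mok}.

\begin{thm}\label{thm:whittaker}
Let $G$ be the restriction of scalars, from a totally real field, of $\Sp(2n)$ or of a quasi-split unitary group attached to a CM extension. Let $\pi$ be cohomological, cuspidal and globally $\psi$-generic. Then for every $\sigma\in\autc$, the representation (\ref{eqn:qs}) is cohomological, cuspidal and globally $\psi$-generic.
\end{thm}

\begin{proof}
Since $\pi$ is globally generic, its $A$-parameter is tempered. By \cite[Prop.~9.3 and Thm.~9.5]{GR}, every square-integrable automorphic representation nearly equivalent to $\pi_f$ or to $\s\pi_f$ has a tempered parameter and is a discrete series at infinity. The element $t_\sigma$ is integral, so it does not change near equivalence classes. Thus both indices in Theorem~\ref{thm:main} are multiplicities, even without (\ref{eqn:wall}). By Theorem~\ref{thm:qs}, $\s\pi$ is cuspidal and locally $\psi$-generic everywhere.

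We conclude as in \cite[Thm.~10.1]{GR}. Each local packet has at most one $\psi_v$-generic member (see \cite{At} for finite $v$), and by descent \cite{GRS} the global packet has a globally $\psi$-generic member. That member must be $\s\pi$.
\end{proof}

\section{Failure of arithmeticity for $\SU(2)$-periods on $\U(3)$}

Let $F\neq\Q$ be totally real, and let $E/F$ be a CM extension. Fix an embedding $\tau_0:E\to\C$, above a real place $v_0$. Let $V=W\oplus Ee$ be a hermitian space, where $W$ is a totally positive plane and the norm of $e$ is negative at $v_0$ only. Let $G$, $H'$, $H$ and $C$ be the restrictions to $\Q$ of $\U(V)$, $\U(W)$, $\SU(W)$ and $\U(1)$. These groups are anisotropic, so every automorphic representation is cuspidal and every period converges.

Fix $k\geq2$, and let $M_k$ be the representation of highest weight $(k,0,-k)$. The coefficient system $M=\bigotimes_{v\mid\infty}M_k$ is isomorphic to all its conjugates. The discrete series of $\U(2,1)$ with cohomology in $M_k$ have Harish-Chandra parameters
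$$
(k+1,\,0;\,-k-1),\qquad(k+1,\,-k-1;\,0),\qquad(0,\,-k-1;\,k+1).
$$
Tensoring them with $M_k$ at the definite places gives representations $\delta_+$, $\delta_0$, $\delta_-$ of $G(\R)$, in that order. The first is holomorphic.

\begin{thm}\label{thm:counter}
There is a cuspidal representation $\pi=\delta_+\otimes\pi_f$ of $G(\A)$ with nonzero $H$-period such that, for every $\sigma\in\autc$ with $\sigma v_0\neq v_0$:
\begin{enumerate}
\item[(i)] $\delta_+\otimes\s\pi_f$ is a cuspidal automorphic representation of $G(\A)$;
\item[(ii)] each of its local components has a nonzero $H$-invariant functional;
\item[(iii)] its $H$-period vanishes, as does that of every automorphic representation with finite part $\s\pi_f$ that has cohomology in $M$.
\end{enumerate}
\end{thm}

The link between $\U(2)$-periods and endoscopy is due to Gelbart, Rogawski and Soudry \cite{GeRS}. The effect of the infinity type of an endoscopic character on cohomology is central to \cite{BR}. We begin with some preparations.

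Fix a prime $p$ that splits completely in $E$, and a place $u\mid p$ of $F$. At $u$, the pair $\U(V)\supset\U(W)$ becomes $\GL_3(\Q_p)\supset\GL_2(\Q_p)$. We say that an irreducible representation of $\GL_3(\Q_p)$ has \emph{type $(2,1)$} if it is a normalized induction $\varrho\times\eta$, with $\varrho$ supercuspidal on $\GL_2$ and $\eta$ a character. This class is stable under $\autc$. The following is a special case of a result of Prasad \cite{Pr}.

\begin{lemma}\label{lem:local}
${\rm Hom}_{\GL_2}(\varrho\times\eta,\chi\circ\det)\neq0$ if and only if $\chi=\eta$.
\end{lemma}

\begin{proof}
On $\GL_2$, the Bernstein--Zelevinsky filtration has three layers. The top is a twist of $\varrho$, and the bottom is the Gelfand--Graev representation. Neither has a one-dimensional quotient, and the top has no extensions with a character. The middle layer is the unnormalized compact induction of $\eta|\cdot|$ from the mirabolic subgroup. By Frobenius reciprocity, its only one-dimensional quotient is $\eta\circ\det$.
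\end{proof}

\begin{lemma}\label{lem:hecke}
Two characters of $C(\Q)\bs C(\A)$ that agree at $u$ agree on $C(\R)$.
\end{lemma}

\begin{proof}
Let $\xi$ be their quotient. Let $b\in E$ generate a power of a prime above $u$, and put $\gamma=b/\bar b$. It is a unit away from $u$, so $\xi_f(\gamma^N)=1$ for some $N>0$. Hence
$$
1=\xi_\infty(\gamma^N)=\prod_{\tau:E\to\C}\tau(b)^{Nn_\tau},
$$
where the integers $n_\tau=-n_{\bar\tau}$ determine $\xi_\infty$. As $p$ splits completely, the algebraic integers $\tau(b)$ are pairwise coprime non-units. So every $n_\tau$ is zero.
\end{proof}

Let $\Delta(\pi_f)$ be the set of $*\in\{+,0,-\}$ for which $\delta_*\otimes\pi_f$ is automorphic. We recall the part of Rogawski's classification \cite[\S\S12.3, 13.3, 14.6]{R} that we need; see also \cite{BR}.

\begin{thm}[Rogawski]\label{thm:rog}
Automorphic representations of $G$ have multiplicity one. Suppose that $\Delta(\pi_f)\neq\emptyset$ and that $\pi_u=\varrho\times\eta_u$ has type $(2,1)$. Then one of the following holds.
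\begin{enumerate}
\item[(a)] The base change to $\GL_3(\A_E)$ is cuspidal, and $\Delta(\pi_f)=\{+,0,-\}$.
\item[(b)] The base change is the sum of a cuspidal representation of $\GL_2(\A_E)$ and the base change of a character $\eta$ of $C(\Q)\bs C(\A)$, whose component at $u$ is $\eta_u$. Write $\eta_{v_0}=\tau_0^m$. Then $m$ is the last coordinate of the parameter of exactly one $\delta_*$, and $\Delta(\pi_f)$ is either $\{*\}$ or its complement.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The real places.} The only one-dimensional $\U(2)$-type of $M_k$ is the trivial one, by interlacing. The holomorphic discrete series at $v_0$ restricts to $\U(2)$ as
$$
\bigoplus_{j\ge0}{\rm Sym}^j\otimes(k+1,1).
$$
Its only one-dimensional constituent is $\det^{k+1}$, which occurs for $j=k$. So $\delta_+$ has an $H(\R)$-fixed unit vector $\xi$, and the only character of $H'(\R)$ that occurs in $\delta_+$ is $\tau_0^{k+1}\circ\det$.

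\smallskip

\emph{Construction of $\pi$.} We use a Poincar\'e series, in the manner of \cite{PS}. Since $k\geq2$, the matrix coefficient $f_\infty(g)=\langle\delta_+(g)\xi,\xi\rangle$ is integrable \cite{HS}.

Let $\mathcal H\subset C_c^\infty(\GL_3(\Q_p))$ be the sum of the Bernstein ideals of type $(2,1)$. It is stable under translations and inversion. Some $f_u\in\mathcal H$ has nonzero integral over $\SL_2(\Q_p)$. Otherwise each element of $\mathcal H$ would have integral zero over every coset of $\SL_2(\Q_p)$. It would then annihilate every $\SL_2(\Q_p)$-invariant functional on a representation of type $(2,1)$, contrary to Lemma~\ref{lem:local}.

At the other finite places, let $f_v$ be the characteristic function of a compact open subgroup, and put $f=\prod f_v$. The series $\phi(g)=\sum_{\gamma\in G(\Q)}f(\gamma g)$ converges absolutely and locally uniformly to an automorphic form, and
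$$
\int_{[H]}\phi(h)\,dh=\sum_{\gamma\in G(\Q)/H(\Q)}\int_{H(\A)}f(\gamma h)\,dh .
$$
The term $\gamma=1$ is nonzero. At one finite place $v\neq u$, shrink the compact open subgroup to the identity, and scale $f_v$ to have integral $1$ over $\SU(W)(F_v)$. The local factor at $v$ then decreases to the characteristic function of the trivial coset. By dominated convergence, the period of $\phi$ is eventually nonzero.

Thus some irreducible constituent $\pi$ of the module generated by $\phi$ has nonzero $H$-period. By the choice of $f$, we have $\pi_\infty=\delta_+$, and $\pi_u$ has type $(2,1)$.

\smallskip

\emph{The character of the period.} The determinant identifies $H(\A)H'(\Q)\bs H'(\A)$ with the compact abelian group $C(\Q)\bs C(\A)$. By Fourier analysis on this group, a representation with nonzero $H$-period has a nonzero $(H',\chi\circ\det)$-period for some automorphic character $\chi$ of $C$. Fix such a $\chi$ for $\pi$. By the first step, $\chi_\infty=\tau_0^{k+1}$. Its conjugate
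$$
\s\chi=(\sigma\tau_0)^{k+1}\otimes(\sigma\circ\chi_f)
$$
is again automorphic. It is trivial at $v_0$, and nontrivial at the definite place $\sigma v_0$.

Applying $\sigma$ to local functionals shows that $\s\pi_v$ is $(H',\s\chi_v\circ\det)$-distinguished at every finite $v$. Together with the vector $\xi$, this proves (ii). By Lemma~\ref{lem:local} it also gives
\begin{equation}\label{eqn:u}
\s\pi_u=\varrho'\times\s\chi_u,\qquad\varrho'\text{ supercuspidal.}
\end{equation}

\smallskip

\emph{Proof of (iii).} Suppose that a representation as in (iii) has nonzero $H$-period. Then it has a nonzero $(H',\chi'\circ\det)$-period for some $\chi'$. Its component at the definite place $\sigma v_0$ is $M_k$, so $\chi'$ is trivial there. But $\chi'_u=\s\chi_u$, by (\ref{eqn:u}) and Lemma~\ref{lem:local}. Lemma~\ref{lem:hecke} now gives $\chi'_\infty=(\s\chi)_\infty$, which is nontrivial at $\sigma v_0$. This is a contradiction.

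\smallskip

\emph{Proof of (i).} We first show that $|\Delta(\pi_f)|\geq2$. This is clear in case (a) of Theorem~\ref{thm:rog}. In case (b), Lemmas~\ref{lem:local} and~\ref{lem:hecke} give $\eta_\infty=\chi_\infty$. Then $m=k+1$, which is the last coordinate for $\delta_-$. Since $+\in\Delta(\pi_f)$, we get $\Delta(\pi_f)=\{+,0\}$.

The highest weight of $M$ is regular, so only the three $\delta_*$ contribute to cohomology with coefficients in $M$, each by one dimension in degree $2$. Hence $|\Delta(\pi_f)|$ is the multiplicity of $\pi_f$ in $H^2$. As $\s M\cong M$, Betti cohomology has a $\sigma$-linear automorphism that commutes with $G(\A_f)$. Therefore $|\Delta(\s\pi_f)|\geq2$.

Now apply Theorem~\ref{thm:rog} to $\s\pi_f$. In case (a) we are done. In case (b), (\ref{eqn:u}) and Lemma~\ref{lem:hecke} give $m=0$, which is the last coordinate for $\delta_0$. Since $\Delta(\s\pi_f)$ has at least two elements, it is $\{+,-\}$. In both cases $\delta_+\otimes\s\pi_f$ is automorphic.
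\end{proof}

\begin{rem}
The representation $\s\pi$ of Theorem~\ref{thm:main} lives on a unitary group that is indefinite at $\sigma v_0$, and its archimedean component does contain the character $(\s\chi)_\infty\circ\det$ of $\U(2)$. So the obstruction in (iii) arises from conjugating the representation while leaving the groups fixed. A general form of arithmeticity for periods has to take account of the action of $\sigma$ on the pair $(G,H)$, as happens for Shimura varieties.
\end{rem}

\end{document}
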